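\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Monotone operators and Calder\'on couples without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\'snik proved that $(\wt{L^p},L^\infty)$ is a Calder\'on couple, where $\wt X$ consists of the functions whose nonincreasing majorant lies in $X$. We determine all Banach function spaces $X$ with the Fatou property, symmetric or not, for which $(\wt X,L^\infty)$ is a Calder\'on couple, and show that this happens whenever $(X,L^\infty)$ is one. More generally, we characterize the Calder\'on property of $(\wt{X_0},\wt{X_1})$ for all ordered couples and prove that it is always realized by monotone operators of uniformly bounded norm. Without the ordering this fails: no monotone operator need exist for the Calder\'on couple $(L^{4,\infty},L^{2,\infty}\cap L^\infty)$, which settles Le\'snik's problem on monotone operators in the negative.
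\end{abstract}
\maketitle

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 46B70, 46E30, 46B42}
\footnotetext[2]{\textit{Key words and phrases}: monotone operator, nonincreasing majorant, Calder\'on couple}

\section{Introduction}

Calder\'on's description \cite{Ca66} of the interpolation spaces between $L^1$ and $L^\infty$ rests on the fact that $g\prec f$ implies $g=Tf$ for a contraction $T$ of this couple. Bennett and Sharpley \cite{BS86} showed that for nonincreasing $f$ and $g$ the operator can be taken monotone, that is, positive and preserving nonincreasing functions. Le\'snik \cite{Le15} used this to prove that $(\wt{L^1},L^\infty)$ is a Calder\'on couple, and passed to $(\wt{L^p},L^\infty)$ by a theorem of Avni and Cwikel \cite{AC11}. He asked two questions about a Calder\'on couple $(X_0,X_1)$ of symmetric spaces. Is $(\wt{X_0},\wt{X_1})$ a Calder\'on couple? Can a $K$-functional inequality between nonincreasing functions always be realized by a monotone operator?

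Masty{\l}o and Sinnamon \cite{MS17} dealt with the first question. For exact interpolation spaces of $(L^1,L^\infty)$ they proved that $(X_0,X_1)$ is a uniform Calder\'on couple if and only if $(\wt{X_0},\wt{X_1})$ is, and they also treated general Borel measures on the line. Kiwerski and Tomaszewski \cite[Theorem 5.b.5]{KT24} have a transfer theorem for spaces which are all symmetric or all have non-trivial Boyd indices. Earlier, Kalton \cite{Ka93} had characterized by a shift property the symmetric $X$ for which $(X,L^\infty)$ is a Calder\'on couple. These results do not cover $(\wt X,L^\infty)$ for a general $X$. As far as we know, the second question has remained open, even for $(L^p,L^\infty)$.

In the first part of the paper we extend the Bennett--Sharpley theorem to $(L^p,L^\infty)$, keeping the constant one (Theorem \ref{thmLp}).

The second part contains the main results. All spaces are assumed to have the Fatou property, but there is no assumption of symmetry and none on indices. We work with \emph{ordered} couples, for which the $K$-functional of $(\wt{X_0},\wt{X_1})$ is computed, up to a constant, by cutting the half-line at one point. Every couple $(X,L^\infty)$ is ordered. Theorem \ref{thmMain} says that, for an ordered couple, the Calder\'on property of $(\wt{X_0},\wt{X_1})$ is equivalent to a norm inequality for blocks, and also to the existence of monotone operators with uniformly bounded norms. Theorem \ref{thmInfty} says that $(\wt X,L^\infty)$ is a Calder\'on couple exactly when $\wt X$ has the right-shift property, and that this is so whenever $(X,L^\infty)$ is a Calder\'on couple. It follows that the second question has a positive answer for all symmetric Calder\'on couples $(X,L^\infty)$ and $(L^1,X)$, and for those with separated Boyd indices.

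In the last part we show that the ordering cannot be omitted. The answer to the second question is negative in general (Theorem \ref{thmC1}), and for two non-symmetric spaces the Calder\'on property need not pass to $(\wt{X_0},\wt{X_1})$ (Theorem \ref{thmC2}).

Our necessity proofs adapt the gliding hump argument of \cite[Theorem 4.2]{Ka93}, without the exponential separation assumed there. The discretization of the $K$-functional is the standard one from \cite{BK91}.

\section{Basic definitions}

By a \emph{Banach function space} we mean a Banach ideal space $X$ of real measurable functions on $(0,\infty)$ which contains every $\chi_{(0,a)}$, $a<\infty$, and has the Fatou property: $0\le x_n\uparrow x$ implies $\|x_n\|_X\uparrow\|x\|_X$. Here $\|x\|_X=\infty$ for $x\notin X$. We put
\[
\tilde x(s)=\operatorname*{ess\,sup}_{u>s}|x(u)|,\qquad \|x\|_{\wt X}=\|\tilde x\|_X .
\]
Then $\wt X$ is again a Banach function space. Nonincreasing functions are understood to be nonnegative and right-continuous. For such functions $g\prec f$ means that $\int_0^tg\le\int_0^tf$ for all $t$. A linear operator is \emph{monotone} if it is positive and preserves nonincreasing functions. A function \emph{lives on} a set if it vanishes a.e.\ outside that set. We refer to \cite{BS88} for symmetric spaces.

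An operator on a couple $(Z_0,Z_1)$ is a linear map on $Z_0+Z_1$ bounded on both spaces, and $\|T\|$ is the larger of its two norms. The couple is a \emph{Calder\'on couple} if, whenever $K(t,g;Z_0,Z_1)\le K(t,f;Z_0,Z_1)$ for all $t>0$, there is such an operator with $Tf=g$. No bound on $\|T\|$ is required.

We use the Hahn--Banach--Kantorovich theorem \cite[Theorem 1.25]{AB06} in the same way as \cite{MS17}: if $H$ is a sublinear map of a Banach function space into itself with $H(-x)=H(x)$, then for each $f$ there is a linear $W$ with $Wf=Hf$ and $|Wx|\le Hx$ for all $x$.

Given Banach function spaces $X_0,X_1$, we write
\begin{gather*}
\|x\|_i=\|x\|_{\wt{X_i}},\qquad \varphi_i(a)=\|\chi_{(0,a)}\|_i,\qquad \Sigma=\wt{X_0}+\wt{X_1},\\
K(t,x)=K(t,x;\wt{X_0},\wt{X_1}),\qquad J(t,x)=\max\{\|x\|_0,t\|x\|_1\},
\end{gather*}
and $y\le_Kx$ if $K(t,y)\le K(t,x)$ for all $t$. Since $x\mapsto\tilde x$ is subadditive and $\|x\|_i\ge\tilde x(a)\varphi_i(a)$,
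\begin{equation}\label{Klow}
K(t,x)=K(t,\tilde x)\ge\tilde x(a)\min\{\varphi_0(a),t\varphi_1(a)\}.
\end{equation}
If $J(\theta,y)\le K(\theta,x)$ for a single $\theta>0$, we write $y\le_Jx$. This implies $y\le_Kx$, because $K(t,y)\le\min\{1,t/\theta\}J(\theta,y)$.

We call $(X_0,X_1)$ \emph{ordered} if there are a nondecreasing $r:(0,\infty)\to(0,\infty)$ and $D\ge1$ such that, for every $a>0$,
\[
\|u\|_0\le r(a)\|u\|_1,\qquad r(a)\|v\|_1\le D\|v\|_0
\]
whenever $u$ lives on $(0,a)$ and $v$ lives on $(a,\infty)$. The following couples are ordered.
\begin{itemize}
\item[(a)] $(X,L^\infty)$ for every $X$, with $r=\varphi_0$ and $D=1$.
\item[(b)] $(L^1,X)$ for symmetric $X$, with $r(a)=a/\varphi_1(a)$. Here $\tilde v\prec c\chi_{(0,b)}$ with $c=\|v\|_\infty$ and $b=\|v\|_0/c\ge a$.
\item[(c)] Symmetric couples for which $\rho=\varphi_0/\varphi_1$ satisfies $\rho(\lambda a)\ge c\lambda^\beta\rho(a)$ for $\lambda\ge1$, with $c,\beta>0$. One sums over dyadic intervals, as in \cite[Lemma 3.2]{Ka93}. This includes couples with Boyd indices $q_{X_0}<p_{X_1}$.
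\item[(d)] $(L^p(w_0),L^p(w_1))$, $1\le p<\infty$, if $W_0/W_1$ is nondecreasing, where $W_i(a)=\int_0^aw_i$. Take $r^p=W_0/W_1$ and use $\|x\|_i^p=\int_0^\infty W_i(|\{\tilde x^p>\lambda\}|)\,d\lambda$.
\end{itemize}

For an ordered couple put $a(t)=\sup\{a:r(a)\le t\}\in[0,\infty]$, with $\sup\emptyset=0$. Then $a(t)\to0$ as $t\to0$ and $a(t)\to\infty$ as $t\to\infty$. Let $P_tx=x\chi_{(0,a(t))}$ and $Q_tx=x-P_tx$. The Fatou property gives $\|P_tx\|_0\le t\|x\|_1$ and $t\|Q_tx\|_1\le D\|x\|_0$, and hence
\begin{equation}\label{PQ}
\|P_tx\|_0\le K(t,x),\qquad t\|Q_tx\|_1\le DK(t,x).
\end{equation}
A \emph{block} is an interval $\Delta(s,t)=(a(s),a(t))$, where $0<s<t<\infty$. If $x\in\Sigma$ lives on $\Delta(s,t)$, then
\begin{equation}\label{blk}
\|x\|_0=K(t,x)\le t\|x\|_1,\qquad s\|x\|_1\le DK(s,x)\le D\|x\|_0 .
\end{equation}
In particular, if $y$ also lives there and $y\le_Kx$, then $\|y\|_i\le D\|x\|_i$ for $i=0,1$.

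Blocks $\Delta_n=\Delta(s_n,t_n)$ are \emph{admissible} if $2s_n\le t_n\le s_{n+1}$ for all $n$. An ordered couple has the \emph{block property} if there is $C$ such that
\begin{equation}\label{BP}
\Big\|\sum y_n\Big\|_i\le C\Big\|\sum x_n\Big\|_i,\qquad i=0,1,
\end{equation}
for all finite admissible families $(\Delta_n)$ and all $x_n,y_n\in\Sigma$ living on $\Delta_n$ with $y_n\le_Kx_n$. It has the \emph{weak block property} if this is required only when $y_n\le_Jx_n$.

Finally, following \cite{Ka93}, a space $Z$ has the \emph{right-shift property} if there is $C$ such that $\|\sum_1^N y_n\|_Z\le C\|\sum_1^N x_n\|_Z$ whenever $0\le c_0\le\dots\le c_{2N}\le\infty$, $x_n\in Z$ lives on $(c_{2n-2},c_{2n-1})$, $y_n$ lives on $(c_{2n-1},c_{2n})$, and $\|y_n\|_Z\le\|x_n\|_Z$.

\section{Monotone version of the Lorentz--Shimogaki theorem}

We start from the following result \cite[Theorem 5]{BS86}, which is reproved in \cite{Le15}.

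\begin{theorem}[Bennett--Sharpley]\label{thmBS}
If $f,g\in L^1+L^\infty$ are nonincreasing and $g\prec f$, then $g=Af$ for a monotone operator $A$ on $(L^1,L^\infty)$ with $\|A\|\le1$.
\end{theorem}

As noted in \cite{Le15}, the operators used for $(L^p,L^\infty)$ by Lorentz and Shimogaki \cite{LS71} and their successors are not monotone. Monotonicity can be achieved with the help of a level function (cf.\ \cite{Si94}).

\begin{theorem}\label{thmLp}
Let $1<p<\infty$. If $f,g\in L^p+L^\infty$ are nonincreasing and $g^p\prec f^p$, then $g=Tf$ for a monotone operator $T$ on $(L^p,L^\infty)$ with $\|T\|\le1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemLimit} of the Appendix we may assume that $g\ne0$ is a step function with bounded support. Put $M=\int g^p$. For $0\le\eta\le M$ let $s(\eta),t(\eta)$ be the least numbers with
\[
\int_0^{s(\eta)}f^p=\eta=\int_0^{t(\eta)}g^p .
\]
The functions $\alpha=1/(f\circ s)$ and $\beta=1/(g\circ t)$ are nondecreasing on $(0,M)$, and $\int_0^\eta\alpha^p=s(\eta)\le t(\eta)=\int_0^\eta\beta^p$. Set
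\[
F(\eta)=\int_0^{s(\eta)}f^{p-1}=\int_0^\eta\alpha,\qquad G(\eta)=\int_0^{t(\eta)}g^{p-1}=\int_0^\eta\beta .
\]
Since $p(\alpha-\beta)\le\beta^{1-p}(\alpha^p-\beta^p)$ and $\beta^{1-p}$ is nonincreasing, Hardy's lemma gives $F\le G$.

As a function of $G$, $F$ is convex on each of the finitely many intervals where $\beta$ is constant. Its least concave majorant is therefore a polygon, with vertices at parameters $0=\eta_0<\dots<\eta_m=M$ and slopes $1\ge u_1>\dots>u_m>0$. Thus
\begin{equation}\label{level}
F(\eta)-F(\eta_{k-1})\le u_k\big(G(\eta)-G(\eta_{k-1})\big),\qquad \eta_{k-1}\le\eta\le\eta_k,
\end{equation}
with equality at $\eta_k$.

Give $I_k=(s(\eta_{k-1}),s(\eta_k))$ the measure $d\mu=f^{p-1}ds$, and give $I_k'=(t(\eta_{k-1}),t(\eta_k))$ the measure $d\nu=u_kg^{p-1}dt$. The total masses agree, so we identify both spaces with the same interval by increasing measure preserving maps. The integrals of $f\,d\mu$ from the left end up to $s(\eta)$, and of $(g/u_k)\,d\nu$ up to $t(\eta)$, both equal $\eta-\eta_{k-1}$. Hence \eqref{level} says that $g/u_k\prec f$, with equal total integrals.

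Theorem \ref{thmBS}, applied to the extensions by zero, gives a monotone $A_k$ from $(I_k,\mu)$ to $(I_k',\nu)$, contractive in $L^1$ and $L^\infty$, with $A_kf=g/u_k$. As $A_k$ preserves the integral of the strictly positive function $f$, we have $A_k^*1=1$. The equality of masses then forces $A_k1=1$.

Define $Tx=u_kA_k(x|_{I_k})$ on $I_k'$, and $Tx=0$ elsewhere. Then $Tf=g$, and $T$ is a contraction of $L^\infty$. The values of $A_k(x|_{I_k})$ lie between the essential bounds of $x$ on $I_k$, and $(u_k)$ decreases, so $T$ is monotone. H\"older's inequality for positive operators gives, on $I_k'$,
\[
|Tx|^p\le u_k^p(A_kf)^{p-1}A_k(|x|^pf^{1-p})=u_kg^{p-1}A_k(|x|^pf^{1-p}).
\]
Therefore $\int_{I_k'}|Tx|^p\le\int_{I_k}|x|^pf^{1-p}\,d\mu=\int_{I_k}|x|^p$, and we sum over $k$.
\end{proof}

\begin{remark}
It is well known that $K(t,x;L^p,L^\infty)$ lies between $(\int_0^{t^p}x^{*p})^{1/p}$ and $2^{1-1/p}$ times this number. So a $K$-functional inequality between nonincreasing functions is realized by a monotone operator of norm at most $2^{1-1/p}$. We do not claim that this last constant is optimal.
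\end{remark}

\section{Calder\'on couples}

\begin{theorem}\label{thmMain}
For an ordered couple $(X_0,X_1)$ the following are equivalent.
\begin{itemize}
\item[(i)] $(\wt{X_0},\wt{X_1})$ is a Calder\'on couple.
\item[(ii)] The couple has the block property.
\item[(iii)] The couple has the weak block property.
\item[(iv)] There is a constant $C'$ such that for all nonincreasing $f,g\in\Sigma$ with $g\le_Kf$ there is a monotone operator $T$ on $(\wt{X_0},\wt{X_1})$ with $Tf=g$ and $\|T\|\le C'$.
\end{itemize}
\end{theorem}

The proof needs four lemmas, in which the couple is assumed to be ordered.

\begin{lemma}\label{lemLoc}
If $y\in\Sigma$ lives on $\Delta(s,t)$ and $K(\tau,y)\le K(\tau,x)$ for $s\le\tau\le t$, then $y\le_KDx$.
\end{lemma}

\begin{proof}
We use \eqref{blk}. For $\tau>t$ we have $K(\tau,y)\le\|y\|_0=K(t,y)\le K(\tau,x)$. For $\tau<s$ we have $K(\tau,y)\le\tau\|y\|_1\le D(\tau/s)K(s,x)\le DK(\tau,x)$.
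\end{proof}

The next lemma is the construction of the monotone operator.

\begin{lemma}\label{lemFin}
Assume the weak block property with constant $C$. Let $0\le f,g\in\Sigma$ live on $(c,d)$, where $0<c<d<\infty$, and let $g\le_Kf$. Then there is a monotone operator $S$ on $(\wt{X_0},\wt{X_1})$ with $S\tilde f\ge\tilde g$, whose norm is bounded in terms of $C$ and $D$ only.
\end{lemma}

\begin{proof}
\emph{Step 1: discretization.} We may assume $f\neq0$. Put $\omega=K(\cdot,f)$ and $L=2(1+D)$. Note that $\omega(t)=\|f\|_0$ for large $t$. Choose $t_1$ with $a(t_1)\le c$ and let $t_0=t_1/L$. As long as $L\omega(t_n)\le\|f\|_0$, let $t_{n+1}$ be the least $t$ with
\[
\omega(t)\ge L\omega(t_n)\quad\text{and}\quad \frac{\omega(t)}{t}\le\frac{\omega(t_n)}{Lt_n}.
\]
One of these is then an equality, and $t_{n+1}\ge Lt_n$. The process stops at some $t_N$, and we take $t_{N+1}\ge Lt_N$ with $a(t_{N+1})\ge d$. For $1\le n\le N$ let
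\[
I_n=\Delta(t_{n-1},t_{n+1})\cap(c,d).
\]
By \eqref{PQ}, and because $P_{t_0}f=Q_{t_{N+1}}f=0$,
\[
K(t_n,f-f\chi_{I_n})\le\|P_{t_{n-1}}f\|_0+t_n\|Q_{t_{n+1}}f\|_1\le\frac{1+D}{L}\,\omega(t_n).
\]
Thus $K(t_n,f\chi_{I_n})\ge\omega(t_n)/2$. In particular $I_n=(a_n,b_n)$ is nonempty.

The piece $u=g\chi_{\Delta(t_n,t_{n+1})}$ satisfies $\|u\|_0\le\omega(t_{n+1})$ and $t_n\|u\|_1\le D\omega(t_n)$. If $\omega(t_{n+1})\le L\omega(t_n)$, as happens for $n=N$, then $J(t_n,u)\le L\omega(t_n)$. Otherwise the second equality holds, and $J(t_{n+1},u)\le DL\omega(t_{n+1})$. Regrouping, we write $g=\sum_1^Ng_n$ with disjoint $g_n\ge0$ living on $I_n$ and $J(t_n,g_n)\le2DL\omega(t_n)$.

Take a positive functional norming $f\chi_{I_n}$ in the lattice $(\Sigma,K(t_n,\cdot))$, compose it with multiplication by $\chi_{I_n}$, and normalize. We get a positive functional $\phi_n$, depending only on $x\chi_{I_n}$, with $\phi_n(f)=1$ and
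\begin{equation}\label{phi}
J(t_n,\phi_n(x)g_n)\le C_1K(t_n,x\chi_{I_n}),\qquad C_1=4DL .
\end{equation}
The blocks $\Delta(t_{n-1},t_{n+1})$ with $n$ of one parity are admissible. So for any set $E$ of indices of one parity,
\begin{equation}\label{rank}
\Big\|\sum_{n\in E}\phi_n(x)g_n\Big\|_i\le CC_1\|x\|_i .
\end{equation}
Put $m_n=\phi_n(\chi_{I_n})>0$ and $\beta_n=m_n\|g_n\|_\infty$. Taking $x=\chi_{I_n}$ in \eqref{phi} gives
\begin{equation}\label{beta}
\beta_n\varphi_i(a_n)\le m_n\|g_n\|_i\le C_1\varphi_i(b_n),\qquad i=0,1.
\end{equation}
Divide the indices into four classes, according to parity and to whether $\beta_n\le2C_1$. Since $\tilde g=\max_n\tilde g_n$, it suffices to find, for each class, a monotone operator of controlled norm whose value at $\tilde f$ majorizes every $\tilde g_n$ of the class. The sum of these four operators is then $S$. Fix a class and renumber it as $1,\dots,m$ from left to right.

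\emph{Step 2: a class with $\beta_n\le2C_1$.} Let $\psi_n=\phi_n/m_n$, $\psi_{m+1}=0$, $e_0=0$, $a_0=0$, and
\[
e_n=\chi_{(0,a_n]}+\frac{m_n}{2C_1}\,\tilde g_n\chi_{I_n}.
\]
The functions $e_n$ are nonincreasing and $\chi_{(0,a_n)}\le e_n\le\chi_{(0,b_n)}$, so $e_{n-1}\le e_n$. Define
\[
S_1x=\sum_{n=1}^m\psi_n(x)(e_n-e_{n-1})=\sum_{n=1}^m\big(\psi_n(x)-\psi_{n+1}(x)\big)e_n .
\]
The first form shows that $S_1$ is positive. The number $\psi_n(x)$ lies between the essential bounds of $x$ on $I_n$, so it decreases with $n$ when $x$ is nonincreasing. The second form then shows that $S_1$ is monotone and that $2C_1S_1\tilde f\ge2C_1\psi_n(\tilde f)e_n\ge\tilde g_n$. Moreover,
\[
e_n-e_{n-1}\le\chi_{(a_{n-1},a_n]}+\frac{m_n}{2C_1}\,\tilde g_n\chi_{I_n},
\]
and $|\psi_n(x)|\le\tilde x$ on $(0,a_n)$. Hence $|S_1x|\le\tilde x+\tilde z/(2C_1)$, where $z=\sum\phi_n(|x|)g_n$. By \eqref{rank}, $\|S_1\|\le1+C/2$, and $2C_1S_1$ is the required operator.

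\emph{Step 3: a class with $\beta_n>2C_1$.} Now \eqref{beta} gives $\varphi_i(b_n)\ge2\varphi_i(a_n)$. Define
\[
S_2x=\sum_{n=1}^m\phi_n(x)\tilde g_n .
\]
This operator is monotone and $S_2\tilde f\ge\tilde g_n$. To estimate it, fix $x\ge0$ and put
\[
z_n=\phi_n(x)g_n,\quad z=\sum z_n,\quad h_n=\|z_n\|_\infty,\quad w_j=\sum_{l\le m-j}h_{l+j}\chi_{I_l}.
\]
On $(b_{l-1},b_l)$, with $b_0=0$, we have $S_2x=\tilde z_l+\sum_{n>l}h_n$. Consequently $S_2x\le\tilde z+\sum_{j\ge1}\wt{w_j}$.

Let $\theta=\varphi_0(a_{l+j})/\varphi_1(a_{l+j})$. Since $\varphi_i(a_{l+j})\ge2^{j-1}\varphi_i(b_l)$, it follows from \eqref{Klow} that
\[
J(\theta,2^{j-1}h_{l+j}\chi_{I_l})\le h_{l+j}\varphi_0(a_{l+j})\le K(\theta,z_{l+j}).
\]
When $l$ runs through a residue class modulo $j+1$, the pairs $z_{l+j},\chi_{I_l}$ live on admissible blocks, namely the convex hulls of their two original blocks. The weak block property gives $\|w_j\|_i\le C(j+1)2^{1-j}\|z\|_i$. Summing over $j$ and using \eqref{rank}, we get $\|S_2\|\le(1+6C)CC_1$.
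\end{proof}

We turn to the lemmas needed for necessity. Fix $i\in\{0,1\}$. A \emph{system} $\cS$ is a finite admissible family $\Delta_n=\Delta(s_n,t_n)$ together with nonzero $x_n\in\Sigma$ living on $\Delta_n$. Put
\[
\Gamma(\cS)=\sup\Big\{\Big\|\sum y_n\Big\|_i: y_n\text{ lives on }\Delta_n,\ y_n\le_Kx_n\Big\},\qquad
\gamma(\cS)=\frac{\Gamma(\cS)}{\|\sum x_n\|_i}.
\]

\begin{lemma}\label{lemHump}
Suppose that \eqref{BP} fails for this $i$, whatever $C$. Then there is an admissible sequence $(\Delta_n,x_n)$, indexed by $\mathbb N$ or by $-\mathbb N$, which consists of consecutive systems $\cS_1,\cS_2,\dots$ with $\gamma(\cS_k)\to\infty$, and for which $\varepsilon_n=(t_n/s_{n+1})^{1/2}$ is at most $1/(2D)$ and tends to $0$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
The quantity $\gamma$ is subadditive when a system is split into subsystems, and $\gamma\le D$ for a system with one term. Fix $R>1$. The number of intervals $[s_n,t_n]$ meeting $[1/R,R]$ is bounded in terms of $R$. Remove them, separate the remaining ones into those above $R$ and those below $1/R$, and split the indices into residue classes modulo a large number. We see that $\gamma$ is unbounded on systems with $s_{n+1}\ge Rt_n$ for which either all $s_n>R$ or all $t_n<1/R$. One of these alternatives occurs for arbitrarily large $R$, and the systems $\cS_k$ can be chosen inductively.
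\end{proof}

\begin{lemma}\label{lemSum}
For such a sequence, let $y_n\le_Kx_n$ live on $\Delta_n$. Suppose that $\alpha_n>0$ and that $A_n=\alpha_n\|x_n\|_0$, $B_n=\alpha_n\|x_n\|_1$ satisfy $A_n\le A_{n+1}/2$ and $B_{n+1}\le B_n/2$. Then $f=\sum\alpha_nx_n$ and $g=\sum\alpha_ny_n$ converge absolutely in $\Sigma$, and $g\le_K(3+2D)f$.
\end{lemma}

\begin{proof}
Fix $\tau$ and consider $\sum\alpha_nK(\tau,x_n)$. By \eqref{PQ}, the terms with $t_n\le\tau$ equal $A_n$, so their sum is at most twice the last of them. The terms with $s_n\ge\tau$ lie between $\tau B_n/D$ and $\tau B_n$, so their sum is at most $2D$ times the first of them. There is at most one other term. So the series converges, and each of its terms is at most $K(\tau,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
(i)$\Rightarrow$(ii). Suppose that (ii) fails and take the sequence from Lemma \ref{lemHump}. Choose $y_n\le_Kx_n$ living on $\Delta_n$ so that $\|\sum_{\cS_k}y_n\|_i\ge\Gamma(\cS_k)/2$ for every $k$. Define $\alpha_n$ recursively by
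\[
A_n=\varepsilon_ns_{n+1}B_{n+1},\quad\text{that is,}\quad B_{n+1}=\varepsilon_nA_n/t_n .
\]
By \eqref{blk}, $A_n\le D\varepsilon_nA_{n+1}$ and $B_{n+1}\le\varepsilon_nB_n$. So Lemma \ref{lemSum} and (i) give an operator $T$ with $Tf=g$. For $s_n\le\tau\le t_n$, omitting terms whose indices are out of range,
\begin{align*}
K(\tau,f-\alpha_nx_n)&\le2A_{n-1}+2\tau B_{n+1}=2\varepsilon_{n-1}s_nB_n+2\varepsilon_n\frac{\tau}{t_n}A_n\\
&\le2D(\varepsilon_{n-1}+\varepsilon_n)\alpha_nK(\tau,x_n).
\end{align*}
Now $y_n=\chi_{\Delta_n}Tx_n+z_n$ with $z_n=\alpha_n^{-1}\chi_{\Delta_n}T(f-\alpha_nx_n)$, and Lemma \ref{lemLoc} gives
\[
z_n\le_K2D^2\|T\|(\varepsilon_{n-1}+\varepsilon_n)x_n .
\]
The sum $\sum_{\cS_k}\chi_{\Delta_n}Tx_n$ is the average of $(\sum\sigma_n\chi_{\Delta_n})\,T(\sum\sigma_nx_n)$ over all signs $\sigma_n=\pm1$. Therefore
\[
\tfrac12\Gamma(\cS_k)\le\|T\|\,\Big\|\sum_{\cS_k}x_n\Big\|_i+o(1)\Gamma(\cS_k)\qquad(k\to\infty).
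\]
Since $\Gamma(\cS_k)$ is finite, this contradicts $\gamma(\cS_k)\to\infty$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv). Let $f\ne0$, and write $x^{[m]}=x\chi_{(1/m,m)}$. Fix $m\ge2$. The function $g^{[m]}$ lives on some $\Delta(s,t)$. By the Fatou property and \eqref{PQ},
\[
K(\tau,f)\le\|P_\tau f\|_0+\tau\|Q_\tau f\|_1\le(1+D)\lim_kK(\tau,f^{[k]}).
\]
Applying this at the finitely many points $\tau=2^js\in[s,t]$, we find $k$ with $K(\tau,f)\le4(1+D)K(\tau,f^{[k]})$ on $[s,t]$. By Lemma \ref{lemLoc}, $g^{[m]}\le_K4D(1+D)f^{[k]}$. Lemma \ref{lemFin} now gives monotone operators $S_m$, with norms bounded in terms of $C$ and $D$, such that $S_mf\ge g$ on $(1/m,m)$.

We correct this inequality to an equality. Let $M_ux=m\int_u^{u+1/m}x\chi_{(0,m)}$. The function $u\mapsto M_uS_mf$ is continuous and nonincreasing, and it vanishes for $u\ge m$. For $1\le j\le m^2-2$ its value at $j/m$ is at least $v_j=g((j+1)/m)$. Let $u_j$ be the least $u\ge j/m$ at which it is at most $v_j$. Then $(u_j)$ is nondecreasing and $M_{u_j}S_mf=v_j$. The operator
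\[
R_mx=\sum_j(M_{u_j}x)\,\chi_{[(j-1)/m,\,j/m)}
\]
is monotone and $|R_mx|\le\tilde x$. Moreover $R_mS_mf=\sum_jv_j\chi_{[(j-1)/m,j/m)}\to g$ a.e. Lemma \ref{lemLimit} completes the proof of (iv).

(iv)$\Rightarrow$(i). Let $g\le_Kf$. The Hahn--Banach--Kantorovich theorem gives $W$ with $Wf=\tilde f$ and $|Wx|\le\tilde x$. By \eqref{Klow} and (iv) there is $T$ with $T\tilde f=\tilde g$. Then $x\mapsto(g/\tilde g)TWx$ maps $f$ to $g$, where $0/0=0$.
\end{proof}

The following observation will be used twice. Suppose that $(0,\infty)$ is partitioned, up to a null set, into consecutive intervals $\Omega_k$. Then any finite family of disjoint open intervals splits into three subfamilies. In the first, each member lies in a single $\Omega_k$. In each of the other two, no two members meet the same $\Omega_k$. To see this, number the members meeting at least two sets $\Omega_k$ from left to right and separate them by parity.

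\begin{theorem}\label{thmInfty}
Let $X$ be a Banach function space.
\begin{itemize}
\item[(a)] $(\wt X,L^\infty)$ is a Calder\'on couple if and only if $\wt X$ has the right-shift property.
\item[(b)] If $(X,L^\infty)$ is a Calder\'on couple, then so is $(\wt X,L^\infty)$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $X_0=X$, $\|\cdot\|_1=\|\cdot\|_\infty$, $r=\varphi_0$ and $D=1$. Inequality \eqref{BP} always holds for $i=1$, so only $i=0$ matters.

(a) Assume the right-shift property. We verify the weak block property. Let $J(\theta_n,y_n)\le K(\theta_n,x_n)=2\theta_n\lambda_n$, and let $(0,c_n)=\{\wt{x_n}>\lambda_n\}$. Then
\[
K(\theta_n,x_n)\le\|x_n\chi_{(0,c_n)}\|_0+\theta_n\lambda_n,
\]
so $\|y_n\|_0\le2\|x_n\chi_{(0,c_n)}\|_0$. The right-shift property therefore controls $\sum y_n\chi_{(c_n,\infty)}$. On $(0,c_n)$ we have $|y_n|\le2\lambda_n\le2\tilde x$, where $x=\sum x_n$. This controls the rest.

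Conversely, assume the block property, and let $x_n,y_n\neq0$ be as in the definition of the right-shift property. At the cost of adding $2$ to the constant, we discard the first and the last pair. For $\theta=\varphi_0(c_{2n-1})$ we have $J(\theta,y_n)=\|y_n\|_0\le\|x_n\|_0=K(\theta,x_n)$. Hence $y_n\le_Kx_n$ and $\|y_n\|_\infty\le\|x_n\|_\infty$. Split the intervals $(c_{2n-2},c_{2n})$ as above, with $\Omega_k=\Delta(2^k,2^{k+1})$. The block property applies directly to the second and third subfamilies. In the first, let $x_k',y_k'$ be the sums of those $x_n$, respectively $y_n$, which live on $\Omega_k$. By \eqref{blk},
\[
J(2^k,y_k')\le2^{k+1}\|y_k'\|_\infty\le2^{k+1}\|x_k'\|_\infty\le2K(2^k,x_k'),
\]
and the block property applies again.

(b) Suppose that the block property fails, and take the sequence from Lemma \ref{lemHump}. Put $h_n=\|x_n\|_\infty$. Delete from each $\cS_k$ those $n$ for which $h_n\le4h_m$ for some later $m$ in $\cS_k$. For such $n$, any $y_n\le_K x_n$ living on $\Delta_n$ is dominated by four times the majorant of $\sum_{\cS_k}x_m$. So $\gamma(\cS_k)$ drops by at most $4$, while the gaps only widen. After renumbering and multiplying each system by a constant, we have $h_{n+1}\le h_n/4$ along the whole sequence.

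Choose $y_n$ as before, with $\|\sum_{\cS_k}y_n\|_0\ge\Gamma(\cS_k)/2$. Define $\alpha_n$ by
\[
\alpha_{n+1}h_{n+1}=\alpha_n\max\{2h_{n+1},\ \varepsilon_n\|x_n\|_0/t_n\}.
\]
Then $\alpha_{n+1}\ge2\alpha_n$, and \eqref{blk} gives $B_{n+1}\le B_n/2$ and $A_{n+1}\ge s_{n+1}B_{n+1}\ge A_n/\varepsilon_n$. So Lemma \ref{lemSum} applies. Put $F=\sum\alpha_n\wt{x_n}\ge\tilde f$. We have $K(t,x)=K(t,\tilde x;X,L^\infty)$ for all $x$, since both sides equal $\inf_\lambda\{\|(\tilde x-\lambda)_+\|_X+t\lambda\}$ (see \cite[Section 4]{Le15}). Hence there is an operator $T$ on $(X,L^\infty)$ with $TF=\tilde g$.

Fix $k$, let $\cS_k$ have indices $p\le n\le q$, and write $x=\sum_p^qx_n$, $y=\sum_p^qy_n$. Put
\[
U=\max_{p\le n\le q}|T\wt{x_n}|,\qquad V=\alpha_p^{-1}\Big|T\sum_{n<p}\alpha_n\wt{x_n}\Big|.
\]
Then $\|V\|_X\le\|T\|A_p/\alpha_p\le\|T\|\|x\|_0$. The function $U$ is at most the average of $|T\sum_p^q\sigma_n\wt{x_n}|$ over all signs, and $\sum_p^q\wt{x_n}\le3\tilde x$ because $h_{n+1}\le h_n/4$. So $\|U\|_X\le3\|T\|\|x\|_0$. For $p\le n<q$ we obtain, pointwise,
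\begin{align*}
\wt{y_n}\le\alpha_n^{-1}TF&\le V+2U+2\|T\|B_{n+1}/\alpha_n\\
&\le V+2U+2\|T\|\big(2h_{n+1}+\varepsilon_n\|x_n\|_0/t_n\big).
\end{align*}
The function $\wt{y_n}$ lives on $(0,a(t_n))$, where $h_{n+1}\le\tilde x$. The function $z_n=t_n^{-1}\|x_n\|_0\chi_{\Delta_n}$ satisfies $J(t_n,z_n)\le K(t_n,x_n)$, so $z=\sum_p^{q-1}z_n$ has $\|z\|_0\le\Gamma(\cS_k)$. With $\delta_k=\max_{p\le n<q}\varepsilon_n$ we get
\[
\tilde y\le\wt{y_q}+V+2U+4\|T\|\tilde x+2\|T\|\delta_k\tilde z .
\]
Taking norms in $X$ gives
\[
\tfrac12\Gamma(\cS_k)\le(1+11\|T\|)\|x\|_0+2\|T\|\delta_k\Gamma(\cS_k).
\]
As $\delta_k\to0$, this contradicts $\gamma(\cS_k)\to\infty$.
\end{proof}

\begin{corollary}\label{corW}
Let each of $X_0,X_1$ be $L^\infty$ or a space $L^p(w)$, where $1\le p<\infty$ and $w>0$ is integrable on bounded intervals. The exponents and the weights may differ. If the couple is ordered, then it satisfies all conditions of Theorem \ref{thmMain}. In particular, $(\wt{L^p(w_0)},\wt{L^p(w_1)})$ is a Calder\'on couple whenever $\int_0^aw_0/\int_0^aw_1$ is nondecreasing in $a$.
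\end{corollary}

\begin{proof}
It suffices to deduce \eqref{BP} from $\|y_n\|_i\le D\|x_n\|_i$. This is clear if $X_i=L^\infty$. If $X_i=L^p(w)$, let $\Omega_k=\{s:2^k<\int_0^sw\le2^{k+1}\}$. Then $\|x\|_i^p$ is equivalent to $\sum_k2^k\|x\chi_{\Omega_k}\|_\infty^p$. Split the blocks into three subfamilies as above. For the first, $\|\sum x_n\|_i^p$ is equivalent to $\sum_k\max\{\|x_n\|_i^p:\Delta_n\subset\Omega_k\}$. For the other two it is equivalent to $\sum\|x_n\|_i^p$. The same holds for $(y_n)$.
\end{proof}

\begin{corollary}\label{corSym}
Let $(X_0,X_1)$ be an ordered Calder\'on couple of symmetric spaces. If $f,g\in X_0+X_1$ are nonincreasing and $K(\cdot,g;X_0,X_1)\le K(\cdot,f;X_0,X_1)$, then $g=Tf$ for a monotone operator $T$ on $(X_0,X_1)$, whose norm is bounded independently of $f$ and $g$.
\end{corollary}

\begin{proof}
We use the operator of \cite[Lemma 2.2]{MS17},
\[
Ux=\sum_{j\in\mathbb Z}\Big(2^{1-j}\int_{2^{j-1}}^{2^j}x\Big)\chi_{[2^j,2^{j+1})} .
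\]
It is monotone, and $Uh\ge h$ for nonincreasing $h$. Since $\|Ux\|_{X_i}\le2\|x\|_{X_i}$ and $\wt{Ux}(s)\le(Ux)^*(s/2)$, it maps $X_i$ into $\wt{X_i}$ with norm at most $4$. So for nonincreasing $h$,
\[
K(t,h;X_0,X_1)\le K(t,h)\le K(t,Uh)\le4K(t,h;X_0,X_1).
\]
As in \cite{MS17}, this gives condition (i) of Theorem \ref{thmMain}. Indeed, if $v\le_Ku$, take $T_0$ on $(X_0,X_1)$ with $T_0\tilde u=\tilde v$, and $W$ with $Wu=\tilde u$ and $|Wx|\le\tilde x$. Then $(v/U\tilde v)UT_0W$ maps $u$ to $v$.

For the given $f,g$ we have $g\le_K4Uf$. Condition (iv) gives a monotone $T_1$ with $T_1(4Uf)=g$, and we put $T=4T_1U$.
\end{proof}

\section{Counterexamples}

\begin{theorem}\label{thmC1}
The symmetric spaces $X_0=L^{4,\infty}$ and $X_1=L^{2,\infty}\cap L^\infty$ form a Calder\'on couple. The nonincreasing functions
\[
f(s)=\min\{1,s^{-3/8}\},\qquad g(s)=\tfrac13s^{-1/8}\chi_{(0,1)}(s)
\]
satisfy $K(\cdot,g;X_0,X_1)\le K(\cdot,f;X_0,X_1)$, but no monotone operator on $(X_0,X_1)$ maps $f$ to $g$.
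\end{theorem}

\begin{proof}
In this proof $K$ refers to $(X_0,X_1)$ itself. We use the norms $\|x\|_{X_i}=\sup_s\varphi_i(s)x^{**}(s)$, where $x^{**}(s)=\frac1s\int_0^sx^*$, $\varphi_0(s)=s^{1/4}$ and $\varphi_1(s)=\max\{1,s^{1/2}\}$. Note that $1/\varphi_i\in X_i$.

The Calder\'on property of such Marcinkiewicz couples is known (cf.\ \cite{CN85}); here is a short argument. The sublinear map
\[
Hx(s)=K\big(\varphi_0(s)/\varphi_1(s),x\big)/\varphi_0(s)
\]
satisfies $x^*\le Hx\le\|x\|_{X_i}/\varphi_i$ for $i=0,1$. If $K(\cdot,v)\le K(\cdot,u)$, then $v^*\le Hu$. The Hahn--Banach--Kantorovich theorem and a multiplication give an operator on the couple taking $u$ to $v^*$. Calder\'on's theorem \cite{Ca66} gives one taking $v^*$ to $v$.

For $t\le1$ and $s=t^{-4}$ we have $K(t,f)\ge\varphi_0(s)f(s)=t^{1/2}$. So $K(t,f)\ge\min\{t^{1/2},1\}$ for all $t$. Cutting $g$ at $\min\{t^4,1\}$ gives $K(t,g)\le\min\{t^{1/2},1\}$.

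Suppose that $T$ is monotone and $Tf=g$. For $k\ge0$ put $e_k=\chi_{(0,2^k)}$ and $m_k=\|Te_k\|_\infty$. The partial sums of $\sum2^{-k/2}e_k$ are at most $4/\varphi_1$, so their images under $T$ are bounded in $L^\infty$. The supremum norm is additive on nonincreasing functions. Hence $\sum2^{-k/2}m_k<\infty$, and in particular $m_k=o(2^{k/2})$. Since $f\chi_{(0,2^n)}\le2\sum_{k\le n}2^{-3k/8}e_k$, it follows that
\[
\|T(f\chi_{(0,2^n)})\|_\infty=o(2^{n/8}).
\]
On the other hand, $\|f\chi_{(2^n,\infty)}\|_{X_0}\le2\cdot2^{-n/8}$. Therefore
\[
g(s)=g^*(s)\le2\|T\|2^{-n/8}s^{-1/4}+o(2^{n/8}),
\]
uniformly in $s$. Put $s=A2^{-n}$, divide by $2^{n/8}$ and let $n\to\infty$. We get $\frac13A^{-1/8}\le2\|T\|A^{-1/4}$, which is false for large $A$.
\end{proof}

The proof of Corollary \ref{corSym} shows that this couple satisfies condition (i) of Theorem \ref{thmMain} but not condition (iv). The next example shows that $L^\infty$ cannot be replaced by an arbitrary space in Theorem \ref{thmInfty}(b), and that the ordering cannot be omitted in Corollary \ref{corW}.

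\begin{theorem}\label{thmC2}
Let $X_0=L^1(s^{-1/2})$ and $X_1=L^1((1+s)^{-2})$. Then $(X_0,X_1)$ is a Calder\'on couple, but $(\wt{X_0},\wt{X_1})$ is not.
\end{theorem}

\begin{proof}
Every couple of weighted $L^1$ spaces is a Calder\'on couple \cite{SS71}. Here $\varphi_0(a)=2a^{1/2}$ and $\varphi_1(a)=a/(1+a)$. For $k\ge0$ let $E_k=\chi_{(2^{-k-1},2^{-k})}$ and
\[
f_k=s^{-1/4}\chi_{(2^k,2^{k+1})},\quad g_k=s^{-3/4}E_k,\quad f=\sum f_k,\quad g=\sum g_k .
\]
Both $f_k$ and $g_k$ have $\|\cdot\|_0\approx2^{k/4}$ and $\|\cdot\|_1\approx2^{-k/4}$. So $f,g\in\Sigma$ and $K(t,g)\lesssim\min\{t,t^{1/2}\}$. By \eqref{Klow}, $K(t,f)\gtrsim\min\{t,t^{1/2}\}$, and $K(t_k,g_k)\gtrsim2^{k/4}$ for $t_k=2^{k/2}$.

Suppose that $Tf=g$ for an operator $T$ on $(\wt{X_0},\wt{X_1})$, and fix $j\in\mathbb Z$. The finite sums $\sum_k\pm2^{k/4}f_{k+j}$ are uniformly bounded, so they are bounded in $\wt{X_1}$. Averaging over signs shows that the finite sums $\sum_k2^{k/4}E_kTf_{k+j}$ are bounded in $\wt{X_1}$ too. For every $y$,
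\[
\sum_k\|E_ky\|_1\le\sum_k2^{-k}\|E_ky\|_\infty\lesssim\|y\|_1 .
\]
Hence $t_k\|E_kTf_{k+j}\|_1=o(2^{k/4})$ as $k\to\infty$. For fixed $N$ we also have $K(t_k,f-\sum_{|j|\le N}f_{k+j})\lesssim2^{(k-N)/4}$. Since $g_k=E_kTf$, we obtain
\[
2^{k/4}\lesssim K(t_k,g_k)\lesssim\|T\|2^{(k-N)/4}+o(2^{k/4}),
\]
with implied constants independent of $N$. This is impossible for large $N$.
\end{proof}

The space $X_1$ in Theorem \ref{thmC1} has infinite upper Boyd index. Suppose instead that $X_0,X_1$ are symmetric with finite upper Boyd indices. Then $Qx(s)=\int_{s/2}^\infty x(u)\,du/u$ is bounded on both. If $T$ is positive and $Tf=g$ is nonincreasing, then $QT$ is monotone and $QTf\ge g\log2$. Theorem \ref{thmBS} then gives a monotone operator taking $f$ to $g$. So in this case only positivity is at issue. For couples which are not ordered we have not settled it.

\begin{problem}
Let $(X_0,X_1)$ be a Calder\'on couple of symmetric spaces with the Fatou property and finite upper Boyd indices. Can every $K$-functional inequality between nonnegative functions be realized by a positive operator?
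\end{problem}

\section{Appendix}

We record the limit argument used above. It is a variant of the one in \cite{Le15}. It applies to $(L^p,L^\infty)$ for $p>1$, and to $(\wt{X_0},\wt{X_1})$ by \eqref{Klow}.

\begin{lemma}\label{lemLimit}
Let $Z_0,Z_1$ be Banach function spaces. Suppose that, for some $1<p<\infty$, restriction maps $Z_0+Z_1$ boundedly into $L^p(I)$ for every compact interval $I\subset(0,\infty)$. Let $T_m$ be monotone operators on $(Z_0,Z_1)$ with $\|T_m\|\le C$ and $T_mf\to g$ a.e. Then $g=Tf$ for a monotone operator $T$ with $\|T\|\le C$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter on $\mathbb N$. On each $I$ let $Tx$ be the weak limit of $T_mx$ in $L^p(I)$ along it. These definitions are consistent, and $T$ is linear and positive. A sequence bounded in $L^p(I)$ and convergent a.e.\ converges weakly to the same limit, so $Tf=g$. A nonnegative function is a.e.\ nonincreasing exactly when its mean over any compact interval is at least its mean over any later one. This condition passes to weak limits, so $T$ is monotone. Finally, by the Fatou property and the Lorentz--Luxemburg theorem, $\|y\|_{Z_i}$ is the supremum of $|\int y\xi|$ over bounded, compactly supported $\xi$ in the unit ball of the K\"othe dual $Z_i'$. Hence $\|Tx\|_{Z_i}\le C\|x\|_{Z_i}$.
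\end{proof}

\end{document}
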